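\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\ord}{ord}

\title{Discrepancy and Hereditary Discrepancy of\\ Arithmetic Progressions in Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fox, Xu, and Zhou determined the discrepancy of arithmetic progressions in $\Z_n$ up to a power of the number of divisors of $n$. They asked for its order of magnitude, and conjectured that the hereditary discrepancy is $O(\sqrt{\varphi(n)})$, where $\varphi$ is Euler's function. We prove this conjecture, and show that the bound is tight for every $n$. We also show that the discrepancy has order $\min_{r\mid n}(n/r+\sqrt r)$ for all $n$ outside a set of density zero. This formula does not extend to every modulus: infinitely often the discrepancy is at most $n^{1/3}\exp(-c\log n/\log\log n)$. Our main tool is the factorization approach that Li and Nikolov used for progressions in boxes. We remove its logarithmic loss with the vector balancing theorem of Guo, Fang, and Lu.
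\end{abstract}

\section{Introduction}

Let $\mathcal S$ be a family of subsets of a finite set $\Omega$. For $F:\Omega\to\R$ we write $F(S):=\sum_{x\in S}F(x)$ and $\disc(\mathcal S,F):=\max_{S\in\mathcal S}|F(S)|$. The \emph{discrepancy} and the \emph{hereditary discrepancy} of $\mathcal S$ are
\[
\disc(\mathcal S):=\min_{\chi:\Omega\to\{-1,1\}}\disc(\mathcal S,\chi),
\qquad
\herdisc(\mathcal S):=\max_{X\subseteq\Omega}\disc(\{S\cap X:S\in\mathcal S\}).
\]
See \cite{Mat} for an introduction to both. Throughout, $A\lesssim B$ means that $A\le CB$ for an absolute constant $C$, and $A\asymp B$ means that $A\lesssim B\lesssim A$. We write $\tau(n)$ for the number of divisors of $n$, and $\omega(n)$ for the number of its distinct prime factors.

Arithmetic progressions in $\{1,\dots,N\}$ have discrepancy of order $N^{1/4}$. The lower bound is Roth's \cite{Roth}. Beck \cite{Beck} matched it up to logarithms, and Matou\v{s}ek and Spencer \cite{MS} up to a constant. This paper concerns the modular version of the problem. Let $\ord(b)$ be the additive order of $b\in\Z_n$, and let $\cA_n$ consist of the sets
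\[
\{a+ib:0\le i<\ell\},\qquad a,b\in\Z_n,\quad 1\le\ell\le\ord(b).
\]
Here the answer depends on how $n$ factors. Hebbinghaus and Srivastav \cite{HS} studied prime moduli, where the discrepancy is about $\sqrt n$. Fox, Xu, and Zhou \cite{FXZ} showed that the general case is governed by
\[
f(n):=\min_{r\mid n}\Big(\frac nr+\sqrt r\Big),
\]
which lies between $n^{1/3}$ and $\sqrt n+1$.

\begin{theorem}[\cite{FXZ}]\label{thm:FXZ}
For every positive integer $n$,
\[
\frac{f(n)}{\sqrt{\tau(n)}}\lesssim\disc(\cA_n)\lesssim\min_{r\mid n}\Big(\frac nr+2^{\omega(r)}\sqrt r\Big).
\]
\end{theorem}

They also found the order of $\disc(\cA_n)$ for special moduli, including prime powers, and asked for it in general. For a typical $n$, the two sides of Theorem~\ref{thm:FXZ} differ by a power of $\log n$. For the hereditary discrepancy they proved the bound $O(\sqrt n)$, as well as a bound of $\sqrt{\varphi(n)}$ times a slowly growing factor, and they conjectured that this factor can be removed. Our first result settles the conjecture.

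\begin{theorem}[Hereditary Discrepancy]\label{thm:her}
For every positive integer $n$, we have $\herdisc(\cA_n)\asymp\sqrt{\varphi(n)}$.
\end{theorem}

The upper bounds in \cite{FXZ} come from partial coloring. We instead start from the approach of Li and Nikolov \cite{LN} to progressions in boxes and convex bodies. They factor the incidence matrix, handling short progressions by their size and long ones by their degree, and turn the factorization into a coloring with Banaszczyk's theorems. The last step costs a factor $\sqrt{\log n}$. We cannot afford it, since $\sqrt{n/\varphi(n)}$ is only $O(\sqrt{\log\log n})$. We therefore make the trade between size and degree inside the coloring step (Lemma~\ref{lem:trade}). This is made possible by the theorem with which Guo, Fang, and Lu \cite{GFL} proved the Koml\'os conjecture.

The same method improves Theorem~\ref{thm:FXZ}. For $n\ge2$, let $r_-\le n^{2/3}<r_+$ be the consecutive divisors of $n$ on either side of $n^{2/3}$, so that
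\begin{equation}\label{eq:f}
f(n)\asymp\min\big(n/r_-,\sqrt{r_+}\big).
\end{equation}
We measure how many divisors lie just below $r_-$ by
\[
\kappa(n):=\sum_{q\mid n,\ q\le r_-}(q/r_-)^2,
\]
which satisfies $1\le\kappa(n)\le\tau(n)$.

\begin{theorem}[All Moduli]\label{thm:all}
For every $n\ge2$ and every divisor $r$ of $n$,
\begin{align}
\disc(\cA_n)&\lesssim\frac nr\sqrt{\tau(r)}+\sqrt{\varphi(r)},\label{eq:ub1}\\
\disc(\cA_n)&\lesssim\frac nr+\sqrt{\frac{r\,\omega(r)}{\varphi(r)}}\cdot\sqrt r,\label{eq:ub2}\\
\disc(\cA_n)&\gtrsim f(n)/\sqrt{\kappa(n)}.\label{eq:lb}
\end{align}
\end{theorem}

Since $r/\varphi(r)\lesssim\log(2+\omega(r))$, inequality \eqref{eq:ub2} replaces the factor $2^{\omega(r)}$ in Theorem~\ref{thm:FXZ} by $\omega(r)^{1/2+o(1)}$. Together, the three bounds answer the question of Fox, Xu, and Zhou for almost every modulus.

\begin{corollary}\label{cor:typical}
For all $n$ in a set of natural density one, $\disc(\cA_n)\asymp f(n)$.
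\end{corollary}
\begin{proof}
By Lemma~\ref{lem:divisors} below, we may assume that $\kappa(n)\le3$, that $r_-\le n^{2/3}/\tau(n)$, and that $r_+\ge n^{2/3}\tau(n)$. The lower bound is then \eqref{eq:lb}. As $n/r_+\le\tau(n)^{-3/2}\sqrt{r_+}$, inequality \eqref{eq:ub1} with $r=r_+$ gives $\disc(\cA_n)\lesssim\sqrt{r_+}$. Next, $\sqrt{r_-}\le\tau(n)^{-3/2}n/r_-$, and $r/\varphi(r)\le\omega(r)+1\le\tau(n)$ for all $r\mid n$. So \eqref{eq:ub2} with $r=r_-$ gives $\disc(\cA_n)\lesssim n/r_-$. Now apply \eqref{eq:f}.
\end{proof}

One might expect the corollary to hold for every $n$. Our last result shows that it does not.

\begin{theorem}[Exceptional Moduli]\label{thm:exc}
There is a constant $c>0$ such that, for infinitely many $n$,
\[
\disc(\cA_n)\le n^{1/3}\exp\Big(-\frac{c\log n}{\log\log n}\Big).
\]
\end{theorem}

This is best possible up to the value of $c$, by \eqref{eq:lb} and the divisor bound $\log\tau(n)\lesssim\log n/\log\log n$. It also shows that some power of $\tau(n)$ must be lost in the lower bound of Theorem~\ref{thm:FXZ}.

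We do not determine the order of $\disc(\cA_n)$ for every $n$, and that problem remains open on a set of density zero. We also make no algorithmic claims, as the balancing theorem we quote is existential. Our proofs use ideas from \cite{FXZ}, credited where they appear, but none of its theorems.

\section{Background}

\subsection{Factorizations and Vector Balancing}

The norm $\gamma_2(\vec A)$ of a matrix is the least $\sigma$ for which $\vec A=\vec L\vec R$, where the rows of $\vec L$ have Euclidean norm at most $\sigma$ and the columns of $\vec R$ have Euclidean norm at most $1$. For a set system we apply this to the incidence matrix. Matou\v{s}ek, Nikolov, and Talwar \cite{MNT} deduced from Banaszczyk's theorem \cite{Ban} that
\begin{equation}\label{eq:MNT}
\herdisc(\mathcal S)\lesssim\gamma_2(\mathcal S)\sqrt{\log(2|\mathcal S|)}.
\end{equation}
In place of Banaszczyk's theorem we use the following one.

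\begin{theorem}[{\cite[Corollary 2.3]{GFL}}]\label{thm:GFL}
Let $K\subset\R^k$ be a nonempty bounded open convex set with $K=-K$, and let $\|\cdot\|_*$ be a norm given by an inner product. Suppose that a Lipschitz probability density $\rho$ on $\R^k$ vanishes outside $K$ and satisfies $\int|\partial_{\vec v}\rho|\le\|\vec v\|_*$ for all $\vec v\in\R^k$. Then, for any vectors $\vec v_1,\dots,\vec v_N$ with $\|\vec v_i\|_*\le1/3$, there are signs $x_i\in\{-1,1\}$ with $\sum_ix_i\vec v_i\in K$.
\end{theorem}

The statement in \cite{GFL} is for the standard norm, and the version above follows by a linear change of variables. For the hereditary lower bound we need the restricted invertibility principle of Bourgain and Tzafriri. We use a special case of the form proved by Spielman and Srivastava.

\begin{theorem}[\cite{SS}]\label{thm:RI}
Let $\Pi$ be an orthogonal projection of rank $k$ on $\R^n$. There is a set $X$ of at least $\lfloor k/4\rfloor$ coordinates such that $\|\Pi F\|_2^2\ge\frac{k}{4n}\|F\|_2^2$ for every $F$ supported on $X$.
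\end{theorem}

\subsection{Cosets, Frequencies, and Divisors}

By a \emph{coset} we mean a coset of any subgroup of $\Z_n$. All cosets belong to $\cA_n$. Put $e(t):=\exp(2\pi\mathrm{i}t)$. For $F:\Z_n\to\R$, let $\widehat F(\xi):=\sum_xF(x)e(-\xi x/n)$, and define
\[
B(F):=\max_{C\text{ a coset}}|F(C)|,\qquad
\mu_q(F):=\frac1{n^2}\sum_{\ord(\xi)=q}|\widehat F(\xi)|^2,\qquad
\cE(F):=\sum_{q\mid n}\frac{q^2}{\varphi(q)}\,\mu_q(F).
\]
For a coloring, $\sum_q\mu_q=1$ by Parseval's identity. Both $B$ and $\sqrt{\cE}$ are norms. By the Chinese remainder theorem, both are multiplicative on tensor products of functions with coprime moduli.

We will use two elementary facts. First, if $\xi$ has order $q$ and $u$ is a uniformly random unit of $\Z_n$, then $u\xi/n$ is uniform, modulo $1$, on the reduced fractions with denominator $q$. Second,
\begin{equation}\label{eq:geom}
\Big|\sum_{0\le i<\ell}e(ik/m)\Big|\le\min\Big(\ell,\frac m{2|k|}\Big)\qquad\text{for }0<|k|\le m/2.
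\end{equation}

The next lemma was used in Corollary~\ref{cor:typical}.

\begin{lemma}\label{lem:divisors}
The integers $n$ with $\kappa(n)\le3$ and with no divisor in $[n^{2/3}/\tau(n),\,n^{2/3}\tau(n)]$ have density one.
\end{lemma}
\begin{proof}
Fix a small $\varepsilon>0$, let $x$ be large, and consider $n\in(x/2,x]$. Write $n=ab$, where the prime factors of $a$ are at most $z:=x^{\varepsilon^2}$ and those of $b$ exceed $z$. We discard three sets of integers.

First, we discard those with a divisor in $[n^{2/3-\varepsilon},n^{2/3+\varepsilon}]$. The complementary divisor lies in $(x^{1/3-2\varepsilon},x^{1/3+\varepsilon}]$. By \cite[Theorem 1]{Ford}, if $100\le y\le\sqrt x$ and $2y\le y^{1+u}\le y^2$, then $O(u^{0.08}x)$ integers up to $x$ have a divisor in $(y,y^{1+u}]$. So we lose $O(\varepsilon^{0.08}x)$ integers.

Second, we discard those with $a>n^\varepsilon$. The sum of $\log a$ over $n\le x$ is at most $x\sum_{p\le z}\frac{\log p}{p-1}\lesssim\varepsilon^2x\log x$, so we lose $O(\varepsilon x)$ integers.

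Third, we discard those for which $b$ has divisors $d_1<d_2<2d_1$. We may take $d_1$ and $d_2$ coprime, and then $d_1>z$ and $d_1d_2\mid n$. By the upper bound sieve, for $y\ge z$ there are $O(y/\log z)$ integers up to $2y$ with no prime factor at most $z$. Hence the sum of $1/d_2$ for fixed $d_1$ is $O(1/\log z)$, and the sum of $1/d_1$ is $O(\log x/\log z)$. So we lose $O(x\log x/\log^2z)=o(x)$ integers.

For the remaining $n$, let $b_0$ be the largest divisor of $b$ not exceeding $n^{2/3}$. Then $ab_0\le n^{2/3}$. So the divisors of $n$ up to $n^{2/3}$ are exactly the products $a'b'$ with $a'\mid a$, $b'\mid b$, and $b'\le b_0$. Therefore
\[
\kappa(n)=\sum_{a'}(a'/a)^2\sum_{b'}(b'/b_0)^2\le\frac{\pi^2}6\cdot\frac43<3.
\]
Also $\tau(n)\le n^\varepsilon$ for large $n$. Letting $\varepsilon\to0$ proves the lemma.
\end{proof}

\section{Hereditary Discrepancy}

In this section we prove Theorem~\ref{thm:her}, that $\herdisc(\cA_n)\asymp\sqrt{\varphi(n)}$.

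The upper bound takes three steps. In Section~\ref{sec:trade} we refine \eqref{eq:MNT}, replacing the number of sets by a weighted degree. In Section~\ref{sec:chain} we apply this to dyadic pieces of progressions. Short pieces have large degree, so the factorization must give them short rows. In Section~\ref{sec:gamma} we construct such a factorization. The lower bound is proved in Section~\ref{sec:herlb}.

\subsection{Trading Size Against Degree}\label{sec:trade}

\begin{lemma}\label{lem:trade}
Let $\vec A=\vec L\vec R$ be a real matrix. Suppose that the $j$-th row of $\vec L$ has norm at most $\sigma_j>0$, and let $\vec r_i$ be the $i$-th column of $\vec R$. Suppose also that numbers $t_j\ge1$ and $\Gamma>0$ satisfy
\begin{equation}\label{eq:degree}
\|\vec r_i\|_2^2+\sum_j\frac{A_{ji}^2}{\sigma_j^2}\,e^{-t_j^2/2}\le\Gamma\qquad\text{for every }i.
\end{equation}
Then there is a sign vector $\vec x$ with $|(\vec A\vec x)_j|\le18\sqrt\Gamma\,t_j\sigma_j$ for every $j$.
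\end{lemma}

With $m$ rows and all $t_j=\sqrt{2\ln(2m)}$ this recovers \eqref{eq:MNT}. With $\vec L=\vec I$ and all $t_j=1$ it recovers the Koml\'os bound. In the proof we bound directional variation by Fisher information, an idea of Smirnov and Vershynin \cite{SV}.

\begin{proof}
By adding columns to $\vec L$ and zero rows to $\vec R$, we may assume that the $j$-th row of $\vec L$ is $\sigma_j\vec u_j$ for a unit vector $\vec u_j$. By projecting the $\vec r_i$ onto the span of the $\vec u_j$, we may assume that this span is the whole space. Then $\ip{\vec u_j,\vec r_i}=A_{ji}/\sigma_j$, and
\[
K:=\{\vec y:|\ip{\vec u_j,\vec y}|<t_j+1\text{ for all }j\}
\]
is bounded. Define an even cutoff function $\theta_j$ by
\[
\theta_j(s):=\begin{cases}1&|s|\le t_j,\\(1-v^2)^3&|s|=t_j+v,\ 0<v<1,\\0&|s|\ge t_j+1,\end{cases}
\]
and let $V_j:=-\ln\theta_j$ where $\theta_j>0$. Then $V_j''$ vanishes for $|s|<t_j$, and equals $6(1+v^2)/(1-v^2)^2$ in the middle range. Thus $\theta_j$ is log-concave, $V_j''$ is nondecreasing in $|s|$, and $V_j''\theta_j\le6$.

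Let $\vec Y$ have density $\rho$ proportional to $e^{-\|\vec y\|_2^2/2}\prod_j\theta_j(\ip{\vec u_j,\vec y})$, and write $\rho=e^{-U}$ on $K$. Since $\rho$ has compact support and a Lipschitz gradient, $\int\partial_{\vec v}^2\rho=0$. Almost everywhere on $K$ we have $\partial_{\vec v}^2\rho=(\partial_{\vec v}U)^2\rho-(\partial_{\vec v}^2U)\rho$, and both terms are bounded. By Cauchy--Schwarz,
\begin{equation}\label{eq:fisher}
\Big(\int|\partial_{\vec v}\rho|\Big)^2\le\E\,(\partial_{\vec v}U(\vec Y))^2=\E\,\partial_{\vec v}^2U(\vec Y)=\|\vec v\|_2^2+\sum_j\ip{\vec u_j,\vec v}^2\,\E\,V_j''(\ip{\vec u_j,\vec Y}).
\end{equation}

The density of $\ip{\vec u_j,\vec Y}$ is proportional to $e^{-s^2/2}\theta_j(s)h(s)$, where
\[
h(s):=\int_{\vec u_j^\perp}e^{-\|\vec z\|_2^2/2}\prod_{l\ne j}\theta_l(\ip{\vec u_l,s\vec u_j+\vec z})\,d\vec z.
\]
The function $h$ is even, and it is log-concave by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pre}. So $h$ is nonincreasing in $|s|$. By Chebyshev's association inequality, removing the factor $h$ can only increase the mean of $V_j''$. Hence
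\[
\E\,V_j''(\ip{\vec u_j,\vec Y})\le\frac{\int V_j''(s)\theta_j(s)e^{-s^2/2}\,ds}{\int\theta_j(s)e^{-s^2/2}\,ds}\le\frac{12e^{-t_j^2/2}}{\int_{-1}^1e^{-s^2/2}\,ds}\le8e^{-t_j^2/2}.
\]
By \eqref{eq:fisher}, the hypothesis of Theorem~\ref{thm:GFL} holds for the norm
\[
\|\vec v\|_*^2:=\|\vec v\|_2^2+8\sum_je^{-t_j^2/2}\ip{\vec u_j,\vec v}^2.
\]
By \eqref{eq:degree}, $\|\vec r_i\|_*\le3\sqrt\Gamma$. Applying the theorem to the vectors $\vec r_i/(9\sqrt\Gamma)$, we get signs with $|(\vec A\vec x)_j|\le9\sqrt\Gamma\,(t_j+1)\sigma_j$ for all $j$.
\end{proof}

\subsection{From Factorizations to Colorings}\label{sec:chain}

In Section~\ref{sec:whole} we will color several points with a single sign, so we state the next lemma in a form that allows this.

\begin{lemma}\label{lem:chain}
Let $\cV$ be a set of functions $\Z_n\to\{-1,0,1\}$ whose supports have size at most $s$, where $s\ge1$, and let $\sigma\ge\sqrt{\varphi(n)}$. Suppose that the matrix $(v(P))_{P\in\cA_n,v\in\cV}$ equals $\vec L\vec R$, where the columns of $\vec R$ have norm at most $1$, and the row of $\vec L$ indexed by $P$ has norm at most $\sigma(|P|/n)^{1/4}$. Then there are signs $x_v$ such that $\chi:=\sum_vx_vv$ satisfies
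\[
\disc(\cA_n,\chi)\lesssim\sigma\sqrt{\ln(2s)}\qquad\text{and}\qquad B(\chi)\lesssim s\sqrt{\tau(n)}.
\]
\end{lemma}
\begin{proof}
For each $b\in\Z_n$, list each coset of $\ip b$ once, in the form $a,a+b,\dots,a+(\ord(b)-1)b$. For a power of two $\ell$, a \emph{block of length $\ell$} consists of the entries in positions $j\ell,\dots,(j+1)\ell-1$ of one such list, where $j\ge0$ and $(j+1)\ell\le\ord(b)$. A prefix of a list is a disjoint union of blocks of distinct lengths. A progression is a cyclic interval of a list, so its indicator is a signed sum of at most three prefixes. It is thus a signed sum of at most three blocks of each length.

A point lies in at most one block of length $\ell$ for each $b$ with $\ord(b)\ge\ell$. The number of such $b$ is
\[
\sum_{g\mid n,\ g\le n/\ell}\varphi(n/g)\le\varphi(n)\,n/\ell.
\]
Consequently, for each $v\in\cV$, the sum of $v(P)^2$ over the blocks $P$ of length $\ell$ is at most $s^2\varphi(n)n/\ell$.

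We apply Lemma~\ref{lem:trade} with one row for each block and a further row for each coset. For the blocks of length $\ell$ we use the given factorization, with
\[
\sigma_\ell:=\sigma(\ell/n)^{1/4},\qquad t_\ell^2:=4\ln s+(n/\ell)^{1/4}.
\]
The blocks contribute at most
\[
1+\sum_{\ell=2^i\le n}(n/\ell)^{3/2}\exp\big(-\tfrac12(n/\ell)^{1/4}\big)\lesssim1
\]
to the left side of \eqref{eq:degree}. Each point lies in $\tau(n)$ cosets, so $\sum_Cv(C)^2\le s^2\tau(n)$. For the cosets we take the left factor to be $s\sqrt{\tau(n)}\,\vec I$, in new coordinates, and set $\sigma_C:=s\sqrt{\tau(n)}$ and $t_C:=1$. They contribute at most $2$.

So $\Gamma\lesssim1$, and we get signs with $B(\chi)\lesssim s\sqrt{\tau(n)}$ and
\[
\disc(\cA_n,\chi)\lesssim\sum_{\ell=2^i\le n}t_\ell\sigma_\ell\lesssim\sigma\sum_{\ell=2^i\le n}\Big((\ell/n)^{1/4}\sqrt{\ln s}+(\ell/n)^{1/8}\Big)\lesssim\sigma\sqrt{\ln(2s)}.\qedhere
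\]
\end{proof}

\subsection{Bound on $\gamma_2(\cA_n)$}\label{sec:gamma}

As usual for a translation-invariant system, we factor through the Fourier basis. The point is to choose weights that work for all differences at once.

\begin{lemma}\label{lem:gamma}
The incidence matrix of $\cA_n$ equals $\vec L\vec R$, where the columns of $\vec R$ are unit vectors, and the row of $\vec L$ indexed by $P$ has norm $O(\sqrt{\varphi(n)}\,(|P|/n)^{1/4})$. In particular, $\gamma_2(\cA_n)\lesssim\sqrt{\varphi(n)}$.
\end{lemma}
\begin{proof}
For $\xi\in\Z_n$, put $w(\xi):=\min(\gcd(\xi,n),\ord(\xi))^{-1/2}$, and let $W:=\sum_\xi w(\xi)$. There are $\varphi(n/h)\le\varphi(n)/\varphi(h)$ frequencies with $\gcd(\xi,n)=h$, and at most $q$ frequencies of order $q$. If the minimum in $w(\xi)$ is attained by $\ord(\xi)$, then $\ord(\xi)\le\sqrt n$. Since $\varphi(h)\gtrsim h^{3/4}$, we get
\[
W\le\varphi(n)\sum_{h\mid n}\frac1{\varphi(h)\sqrt h}+\sum_{q\le\sqrt n}\sqrt q\lesssim\varphi(n).
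\]
Define vectors in $\mathbb C^n\cong\R^{2n}$ by
\[
\vec r_x:=\Big(\sqrt{w(\xi)/W}\;e(-\xi x/n)\Big)_\xi,\qquad
\vec l_P:=\Big(\tfrac1n\sqrt{W/w(\xi)}\;\widehat{1_P}(\xi)\Big)_\xi.
\]
Then $\|\vec r_x\|_2=1$, and $\ip{\vec l_P,\vec r_x}=1_P(x)$ by Fourier inversion.

It remains to bound $\|\vec l_P\|_2$. Let $P$ have length $\ell$ and difference $b$. Put $g:=\gcd(b,n)$ and $m:=n/g$, so that $\ell\le m$ and $b/g$ is coprime to $m$. To each $\xi$ associate the integer $k\in(-m/2,m/2]$ with $k\equiv\xi b/g\pmod m$. Each $k$ arises from exactly $g$ frequencies, and $\xi b/n\equiv k/m\pmod1$.

If $k=0$, then $m\mid\xi$, so $\ord(\xi)\le g$. If $k\ne0$, then $\gcd(\xi,n)\le g\gcd(k,m)\le g|k|$. In both cases $1/w(\xi)\le\sqrt{g\max(1,|k|)}$. By \eqref{eq:geom},
\[
\sum_\xi\frac{|\widehat{1_P}(\xi)|^2}{w(\xi)}\le g^{3/2}\Big(\ell^2+2\sum_{k\ge1}\sqrt k\,\min(\ell,m/k)^2\Big)\lesssim g^{3/2}m^{3/2}\ell^{1/2}=n^{3/2}\ell^{1/2}.
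\]
Multiplying by $W/n^2$ gives $\|\vec l_P\|_2^2\lesssim\varphi(n)\sqrt{\ell/n}$.
\end{proof}

Given $X\subseteq\Z_n$, apply Lemma~\ref{lem:chain} to the indicators of the points of $X$, with $s=1$ and the factorization from Lemma~\ref{lem:gamma}. We obtain a coloring $\chi$ of $X$, extended by zero, with
\begin{equation}\label{eq:herub}
\disc(\cA_n,\chi)\lesssim\sqrt{\varphi(n)}\qquad\text{and}\qquad B(\chi)\lesssim\sqrt{\tau(n)}.
\end{equation}
This proves the upper bound in Theorem~\ref{thm:her}.

\subsection{Lower Bound}\label{sec:herlb}

The next lemma is a form of the Fourier argument of Roth \cite{Roth} and of Fox, Xu, and Zhou \cite{FXZ}.

\begin{lemma}\label{lem:spectral}
Let $F:\Z_n\to\R$ and $D:=\disc(\cA_n,F)$. Then $\mu_q(F)\le D^2q^2/n^2$ for every $q\mid n$, and $\cE(F)\lesssim D^2$.
\end{lemma}
\begin{proof}
Parseval's identity in $\Z_q$ gives $\sum_{\ord(\xi)\mid q}|\widehat F(\xi)|^2=q\sum_CF(C)^2\le q^2D^2$, where $C$ ranges over the residue classes modulo $q$. This is the first claim.

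For the second, let $F_0$ be $F$ minus its mean, and let $u$ be a unit. Define $G(ku):=\sum_{0\le i<k}F_0(iu)$ for $0\le k<n$. Then $|G|\le2D$, and $G(x+u)-G(x)=F_0(x)$ for all $x\in\Z_n$. Parseval's identity for $G$ gives
\[
\frac1{n^2}\sum_{\xi\ne0}\frac{|\widehat F(\xi)|^2}{|e(u\xi/n)-1|^2}\le4D^2.
\]
Now average over $u$. If $\ord(\xi)=q>1$, then $u\xi/n\equiv1/q$ with probability $1/\varphi(q)$, and in that case the denominator is at most $4\pi^2/q^2$. So the terms of $\cE(F)$ with $q>1$ sum to at most $16\pi^2D^2$. The remaining term is $\mu_1(F)\le D^2$.
\end{proof}

Let $\Pi$ be the projection onto the real functions whose Fourier transform is supported on the frequencies of order $n$. It has rank $\varphi(n)$, and $\|\Pi F\|_2^2=n\mu_n(F)$. Take $X$ from Theorem~\ref{thm:RI}. By Lemma~\ref{lem:spectral}, every coloring $\chi$ of $X$, extended by zero, satisfies
\[
\disc(\cA_n,\chi)^2\gtrsim\frac{n^2}{\varphi(n)}\mu_n(\chi)=\frac n{\varphi(n)}\|\Pi\chi\|_2^2\ge\frac{|X|}4\ge\frac14\Big\lfloor\frac{\varphi(n)}4\Big\rfloor.
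\]
Since $\herdisc(\cA_n)\ge1$ in any case, the proof of Theorem~\ref{thm:her} is complete.

\section{Coloring the Whole Group}\label{sec:whole}

We now prove the three inequalities of Theorem~\ref{thm:all}.

\subsection{Upper Bounds}

As in \cite{FXZ}, we use periodic colorings.

\begin{lemma}\label{lem:lift}
If $r\mid n$ and $\chi$ is a coloring of $\Z_r$, then $\disc(\cA_n)\le\frac nrB(\chi)+\disc(\cA_r,\chi)$.
\end{lemma}
\begin{proof}
Color $x\in\Z_n$ by $\chi(x\bmod r)$. Reduced modulo $r$, a progression in $\Z_n$ runs through a coset at most $n/r$ full times, and what is left is empty or belongs to $\cA_r$.
\end{proof}

Inequality \eqref{eq:ub1} follows from this lemma and \eqref{eq:herub}, applied to all of $\Z_r$. Inequality \eqref{eq:ub2} is trivial for $r=1$, and otherwise follows from the next lemma. The idea of balancing all cosets by pairing points in each prime-power coordinate comes from \cite{FXZ}. We choose the pairs at random, so that the variance does not double with each coordinate.

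\begin{lemma}\label{lem:balanced}
For every $r\ge2$ there is a coloring $\chi$ of $\Z_r$ with $B(\chi)\le1$ and $\disc(\cA_r,\chi)\lesssim r\sqrt{\omega(r)/\varphi(r)}$.
\end{lemma}
\begin{proof}
We first define a random matching of $\Z_q$, where $q$ is a power of a prime $p$. If $p=2$, we match $x$ with $x+q/2$. If $p$ is odd, we work in rounds $j=1,\dots,\log_pq$. At the start of round $j$, each coset of size $p^j$ has $p$ unmatched points. We match all but one of them, uniformly at random and independently in each coset.

In either case, every coset is a union of matched pairs and at most one more point. The \emph{cells} of the matching are the functions $\delta_x-\delta_y$, one for each matched pair, together with $\delta_x$ if a point $x$ is left unmatched. We claim that, for every $F:\Z_q\to\R$,
\begin{equation}\label{eq:matching}
\E\sum_{\text{cells }c}\ip{F,c}^2\le\frac p{p-1}\|F\|_2^2.
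\end{equation}
This is clear for $p=2$. For odd $p$, two points whose difference $z$ has order $p^j>1$ are matched with probability $\pi(z):=p^{1-2j}$. Put $\pi(0):=1/p$. The left side of \eqref{eq:matching} then equals
\[
(1+1/p)\|F\|_2^2-\sum_{x,y}\pi(x-y)F(x)F(y).
\]
As $\pi(z)$ is nonincreasing in the order of $z$, it is a nonnegative combination of indicators of subgroups. So the last sum is nonnegative, which proves \eqref{eq:matching}.

Write $\Z_r=\Z_{q_1}\times\dots\times\Z_{q_k}$, where $k=\omega(r)$ and $q_1>\dots>q_k$ are powers of distinct primes $p_1,\dots,p_k$. Starting from $\cV_0:=\{1\}$, we build sets $\cV_j$ of functions of the first $j$ coordinates. For each $v\in\cV_{j-1}$, take an independent matching of $\Z_{q_j}$, and put $v\otimes c$ in $\cV_j$ for each of its cells $c$. The supports of the functions in $\cV_j$ have size at most $2^j$ and partition $\Z_{q_1}\times\dots\times\Z_{q_j}$.

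Every signed sum $\chi$ of $\cV_k$ is therefore a coloring. It has $B(\chi)\le1$, by induction on $k$. Indeed, $\chi=\sum_{c\in\cV_1}c\otimes\chi_c$, where each $\chi_c$ is a coloring of the same kind on the other coordinates. On a coset $C_1\times C'$ its sum is $\sum_cc(C_1)\chi_c(C')$. At most one of the numbers $c(C_1)$ is nonzero, and that one is $\pm1$.

Next we choose the matchings. For $P\in\cA_r$, let
\[
S_j(P):=\sum_{v\in\cV_j}\sum_z\ip{1_P,v\otimes\delta_z}^2,
\]
where $z$ ranges over the last $k-j$ coordinates. Always $S_1(P)\le2|P|$. Let $j\ge2$, fix $\cV_{j-1}$, and put $m_j:=q_1\cdots q_{j-1}$. Then $S_j(P)$ is a sum of independent terms, one for each $v\in\cV_{j-1}$, and its mean is at most $\frac{p_j}{p_j-1}S_{j-1}(P)$ by \eqref{eq:matching}.

Let $N_v$ count the points of $P$ whose first $j-1$ coordinates lie in the support of $v$. The term of $v$ lies in $[0,2^jN_v]$. Since $N_v\le2^jr/m_j$ and $\sum_vN_v=|P|$, we have $\sum_v(2^jN_v)^2\le8^jr|P|/m_j$. By Hoeffding's inequality, the bound
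\[
S_j(P)\le\frac{p_j}{p_j-1}S_{j-1}(P)+\sqrt{\frac{2\cdot8^j\ln r}{m_j}}\,\sqrt{r|P|}
\]
fails with probability at most $r^{-4}$. As $|\cA_r|\le r^3$, we can fix $\cV_j$ so that it holds for all $P$.

The number $r$ divides $\operatorname{lcm}(1,\dots,q_1)=e^{O(q_1)}$, so $q_1\gtrsim\ln r$ and $m_j\gtrsim(j-2)!\,\ln r$. Hence the coefficients of $\sqrt{r|P|}$ above have a bounded sum over $j\ge2$. Iterating, we find that
\[
\sum_{v\in\cV_k}v(P)^2=S_k(P)\lesssim\frac r{\varphi(r)}\sqrt{r|P|}=\frac{r^2}{\varphi(r)}\sqrt{|P|/r}.
\]
We finish by applying Lemma~\ref{lem:chain} to $\cV_k$, with $\vec R=\vec I$, $s=2^k$, and $\sigma\asymp r/\sqrt{\varphi(r)}$.
\end{proof}

\subsection{Lower Bound}

Let $\chi$ be a coloring of $\Z_n$, and let $D:=\disc(\cA_n,\chi)$. We use the first part of Lemma~\ref{lem:spectral} for $q\le r_-$. For $q\ge r_+$ we use the second part, noting that $q^2/\varphi(q)\ge r_+$. This gives
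\[
1=\sum_{q\mid n}\mu_q(\chi)\le\frac{D^2\kappa(n)r_-^2}{n^2}+\frac{\cE(\chi)}{r_+}\lesssim D^2\kappa(n)\Big(\frac{r_-^2}{n^2}+\frac1{r_+}\Big).
\]
By \eqref{eq:f}, this is \eqref{eq:lb}. The proof of Theorem~\ref{thm:all} is complete.

\section{Moduli with Smaller Discrepancy}

Finally, we prove Theorem~\ref{thm:exc}. A coloring of period $r$ is constant on cosets of size $n/r$, which accounts for the first term in $f(n)$. To do better, we spread the Fourier mass over frequencies of many different orders. The first lemma reduces the theorem to finding a coloring for which the product of $B$ and $\cE$ is small.

\begin{lemma}\label{lem:amplify}
Let $M\ge3$ be odd, and let $H$ be a coloring of $\Z_M$. There is an integer $n$ with $M\le n\le6M^8$ and
\[
\disc(\cA_n)\lesssim n^{1/3}\Big(\frac{B(H)\,\cE(H)}M\Big)^{1/3}\sqrt{\log M}.
\]
\end{lemma}
\begin{proof}
Note that $1\le B(H)\le M$ and $1\le\cE(H)\le M^2$. Let $N$ be the power of two in $[M^4,2M^4)$, put $r:=NM$, and identify $\Z_r$ with $\Z_N\times\Z_M$. For each $0\le y<N/2$, choose a sign $\varepsilon_y$, a unit $u_y$ of $\Z_M$, and a shift $v_y\in\Z_M$, all uniformly and independently. Define
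\[
\chi(y,z):=\varepsilon_yH(u_yz+v_y),\qquad\chi(y+N/2,z):=-\chi(y,z).
\]
Every coset in $\Z_N$ with more than one point is invariant under adding $N/2$. It follows that $B(\chi)\le B(H)$.

Fix $P\in\cA_r$, with difference $(b_1,b_2)$. If $b_1=0$, then $|\chi(P)|\le M$. Otherwise, let $P_y:=\{z:(y,z)\in P\}$. All these fibers lie in one coset of $\ip{b_2}$, and each is empty or a progression with difference $b':=\ord(b_1)b_2$. Since $M$ is odd, $\ip{b'}=\ip{b_2}$. Since $N/2\in\ip{b_1}$, the sizes of $P_y$ and $P_{y+N/2}$ differ by at most one. We have $\chi(P)=\sum_{y<N/2}Z_y$, where
\[
Z_y:=\varepsilon_y\big(H(u_yP_y+v_y)-H(u_yP_{y+N/2}+v_y)\big).
\]
The $Z_y$ are independent, have mean zero, and satisfy $|Z_y|\le2M$.

To bound their variance, write $H=H_0+H_1$, where $H_0$ is the average of $H$ over the cosets of $\ip{b'}$. By the remark on sizes, $H_0$ contributes at most $1$ to $|Z_y|$. The transform of $H_1$ equals $\widehat H(\xi)$ if $\xi b'\ne0$, and vanishes otherwise. Averaging over $v_y$ first gives
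\[
\E\,H_1(u_yP_y+v_y)^2=\frac1{M^2}\sum_{\xi b'\ne0}|\widehat H(\xi)|^2\;\E\,|\widehat{1_{P_y}}(u_y\xi)|^2.
\]
Let $q:=\ord(\xi)$ and $q':=\ord(\xi b')>1$. By \eqref{eq:geom}, the last expectation is at most
\[
\frac2{\varphi(q')}\sum_{k\ge1}\Big(\frac{q'}{2k}\Big)^2\le\frac{q'^2}{\varphi(q')}\le\frac{q^2}{\varphi(q)},
\]
because $q'\mid q$. The same bound holds for $P_{y+N/2}$. So $\E Z_y^2\lesssim\cE(H)$.

Put $Y:=\sqrt{N\cE(H)}$, so that $M^2\le Y\le\sqrt2M^3$. By Bernstein's inequality and a union bound over at most $r^3$ progressions, some outcome satisfies
\[
\disc(\cA_r,\chi)\lesssim Y\sqrt{\log r}+M\log r\lesssim Y\sqrt{\log M}.
\]
Let $N'$ be the power of two in $[Y/B(H),2Y/B(H))$, and set $n:=rN'\le6M^8$. Lemma~\ref{lem:lift} gives $\disc(\cA_n)\lesssim Y\sqrt{\log M}$. The lemma follows, since
\[
n\ge\frac{NMY}{B(H)}=\frac{Y^3M}{B(H)\,\cE(H)}.\qedhere
\]
\end{proof}

Because $B$ and $\cE$ are multiplicative, it suffices to gain a constant factor from a bounded number of primes. We do this with a well-known quadratic Boolean function, equivalent to the function $\mathrm{Sort}_4$ in \cite{OD}.

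\begin{lemma}\label{lem:gadget}
Let $Q$ be sufficiently large, and let $m$ be a product of $57$ distinct primes in $[Q/1.01,Q]$. There is a coloring $G$ of $\Z_m$ with $B(G)\,\cE(G)\le m/2$.
\end{lemma}
\begin{proof}
Put $t:=14$, and call the primes $p_0,\dots,p_{4t}$. Asymptotic notation refers to $Q\to\infty$. The polynomial
\[
\tfrac12\big((y_1+y_2)y_3+(y_1-y_2)y_4\big)
\]
takes only the values $\pm1$ on $\{-1,1\}^4$. Let $\Phi(y)=\sum_Ta_T\prod_{i\in T}y_i$ be the product of $t$ copies of it on disjoint variables $y_1,\dots,y_{4t}$. It has $4^t$ monomials, each with $|T|=2t$ and $|a_T|=2^{-t}$.

For $i\ge1$, let $\lambda_i$ be the Legendre symbol on $\Z_{p_i}$, and let $\eta_i$ be the indicator of $0\in\Z_{p_i}$. Choose a map $(s_1,\dots,s_{4t}):\Z_{p_0}\to\{-1,1\}^{4t}$ whose fibers differ in size by at most one. On $\Z_m=\prod_i\Z_{p_i}$, define
\[
G(x_0,\dots,x_{4t}):=\Phi(y),\qquad\text{where }y_i:=\lambda_i(x_i)+\eta_i(x_i)s_i(x_0)\in\{-1,1\}.
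\]
Write $\lambda_T:=\prod_{i\in T}\lambda_i$, and define $\eta_U$ and $s_U$ in the same way. Expanding $\Phi$ gives
\[
G=\sum_UG_U,\qquad G_U:=s_U\,\eta_U\sum_{T\supseteq U}a_T\lambda_{T\setminus U}.
\]

We first bound $B(G)$. In a single coordinate, $B(\lambda_i)=B(\eta_i)=1$ and $B(1)\le Q$, while $B(s_U)\le2^{4t}$ for $U\ne\emptyset$. Hence $B(G_U)=O(Q^{2t})$ for $U\ne\emptyset$. For $G_\emptyset$, consider a coset $C$, and let $S$ be the set of $i\ge1$ for which $x_i$ is constant on $C$. Then $|C|\le Q^{4t+1-|S|}$, and $\lambda_T(C)=0$ unless $T\subseteq S$. If $|S|\le2t$, then only $T=S$ can contribute. If $|S|>2t$, then $|C|\le Q^{2t}$. Therefore
\[
B(G)\le(2^{-t}+o(1))\,Q^{2t+1}.
\]

Next we bound $\cE(G)$. In a single coordinate,
\[
\cE(1)=1,\qquad\cE(\lambda_i)=p_i,\qquad\cE(\eta_i)=1+p_i^{-2},\qquad\cE(s_U)\le p_0^2/(p_0-1).
\]
For fixed $U$, the terms of $G_U$ have disjoint Fourier supports, and $\sum_Ta_T^2=1$. So $\cE(G_\emptyset)\le Q^{2t}$, and $\cE(G_U)\le(1+o(1))Q^{2t+1-|U|}$ for $U\ne\emptyset$. The triangle inequality for $\sqrt\cE$ gives
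\[
\cE(G)\le\big((4t+1)^2+o(1)\big)Q^{2t}.
\]
Thus $B(G)\cE(G)/m\le57^2\cdot2^{-14}\cdot1.01^{57}+o(1)$, and this constant is less than $0.36$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
By the prime number theorem, for large $Q$ the interval $[Q/1.01,Q]$ contains $k\asymp Q/\log Q$ disjoint sets of $57$ primes. Let $M$ be the product of all these primes, and let $H$ be the tensor product of the $k$ colorings from Lemma~\ref{lem:gadget}. Then $\log M\asymp Q$ and $B(H)\cE(H)\le2^{-k}M$. Lemma~\ref{lem:amplify} gives a modulus $n$ with $\log n\asymp Q$ and
\[
\disc(\cA_n)\lesssim n^{1/3}\,2^{-k/3}\sqrt{\log n}.
\]
Since $k\asymp\log n/\log\log n$, the theorem follows on letting $Q\to\infty$.
\end{proof}

\end{document}
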